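\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title{Yamabe metrics on conical manifolds\\ via an explicit test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize
\begin{abstract}
\noindent We give a short proof of the theorem of Freguglia and Malchiodi on the
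existence of Yamabe metrics on manifolds with generic conical points and Einstein
links. We write the total scalar curvature slice by slice near the spherical
suspension of the link. This leads to a test function in closed form, for which the
second-order term of the Yamabe quotient is a negative sum of squares plus a total
derivative. No linearized equation has to be inverted, and one computation covers
all dimensions $n\ge 4$.

\vspace{3ex}

\noindent{\it Key Words:} Yamabe problem, Conical singularities, Einstein--Hilbert action.
\end{abstract}}

\section{Introduction}

The Yamabe problem \cite{Ya} asks for a metric of constant scalar curvature
conformal to a given metric $g$ on a compact $n$-manifold $M$. Such a metric can be
sought in the form $u^{\frac{4}{n-2}}g$, with $u$ a minimizer of
\[
Q_g(u)=\frac{\int_M\big(a|\nabla u|^2+R_g u^2\big)\,d\mu_g}
{\big(\int_M|u|^{\frac{2n}{n-2}}\,d\mu_g\big)^{\frac{n-2}{n}}},
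\qquad a=\frac{4(n-1)}{n-2}.
\]
The infimum $\Y(M,[g])$ of $Q_g$ is a conformal invariant, and the metrics given by
positive minimizers are called \emph{Yamabe metrics}. On smooth manifolds, the work
of Trudinger \cite{Tr} and Aubin \cite{Au} reduced their existence to the inequality
$\Y(M,[g])<\Y(S^n,[g_{S^n}])$. Aubin and Schoen \cite{Sc} proved this inequality for
all conformal classes other than that of the round sphere.

Here we are concerned with a compact connected space $(M^n,\bar g)$ which is a
Riemannian manifold away from finitely many \emph{conical points} $P_1,\dots,P_l$.
At each such point $P$ we make the following assumption.
\begin{itemize}
\item[$(H_P)$] A punctured neighborhood of $P$ is isometric to $(0,s_0)\times Y$
with the metric $ds^2+s^2h(s)$. Here $Y$ is a closed connected manifold, and $h(s)$
is a family of smooth metrics on $Y$, of class $C^3$ in $s\in[0,s_0)$ with respect to
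the $C^2(Y)$-norm, with $h_0:=h(0)$ and $\xi:=h'(0)$ smooth.
\end{itemize}
The manifold $(Y,h_0)$ is the \emph{link} at $P$. The quotient $Q_{\bar g}$ is now
minimized over $W^{1,2}(M)$, the completion of the Lipschitz functions. The energy
needed to concentrate at a point $x\in M$ is the \emph{local Yamabe constant}
\[
\Y_x=\lim_{r\to0}\ \inf\big\{Q_{\bar g}(u): u\in W^{1,2}_0(B_r(x)),\ u\neq0\big\}.
\]
Akutagawa and Botvinnik \cite{AB}, and in greater generality Akutagawa, Carron and
Mazzeo \cite{ACM}, obtained minimizers under the condition
\begin{equation}\label{eq:strict}
\Y(M,[\bar g])<\inf_{x\in M}\Y_x .
\end{equation}
This condition can fail, as shown by the orbifolds without Yamabe metrics found by
Viaclovsky \cite{Vi}. Freguglia and Malchiodi \cite{FM} verified it when
\begin{equation}\label{eq:xi}\tag{$\xi_P$}
\xi\neq\nabla^2_{h_0}f+fh_0\qquad\text{for every } f\in C^\infty(Y)
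\end{equation}
and the link is a \emph{strictly stable} Einstein manifold. The latter means that
the Hessian at $h_0$ of
\[
\mathcal R(\gamma)=\Vol_\gamma(Y)^{-\frac{n-3}{n-1}}\int_YR_\gamma\,d\mu_\gamma
\]
is negative-definite on $tt$-tensors, that is, on symmetric two-tensors with zero
trace and zero divergence. (For a min-max approach that does not require
\eqref{eq:xi}, in dimension four and with links $S^3/\mathbb Z_2$, see \cite{FMM}.)
Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[{\cite{FM}}]\label{t:main}
Let $n\ge4$, and let $(M^n,\bar g)$ be compact with conical points $P_1,\dots,P_l$,
each satisfying $(H_{P_i})$ with $\Ric(h_{i,0})=(n-2)h_{i,0}$. Let $P$ be a conical
point with $\Y_P=\min_i\Y_{P_i}$. Assume that \eqref{eq:xi} holds, and that the link
$(Y,h_0)$ at $P$ is strictly stable and not isometric to $(S^{n-1},g_{S^{n-1}})$.
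Then $\Y(M,[\bar g])<\Y_P$, and $(M,\bar g)$ admits a Yamabe metric.
\end{theorem}

\begin{remark}
(a) No statement from \cite{FM} is used below. Besides textbook Riemannian geometry,
we rely on the criterion \eqref{eq:strict} and on Petean's formula for $\Y_P$
\cite{Pe}, both recalled in Subsection~\ref{ss:exist}. These are also the starting
point of \cite{FM}.

(b) The proof uses stability only in its non-strict form, and uses only two
derivatives of $h(s)$ in $s$.
\end{remark}

In \cite{FM} the standard bubble is corrected by a solution of the linearized Yamabe
equation on the tangent cone. That solution is obtained from the Fredholm
alternative, and its decay has to be estimated. Its energy is then bounded mode by
mode, through a monotonicity property in the eigenvalues of the link which rests on
Sturm--Liouville theory. Dimension four requires a different correction and a
separate argument.

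We avoid these steps by regarding the test metric as a perturbation of the spherical
suspension $(\cosh t)^{-2}(dt^2+h_0)$, which is Einstein. An exact identity
(Lemma~\ref{l:slice}) expresses its action as the integral in $t$ of the
Einstein--Hilbert action of the slices, plus two terms that are visibly quadratic in
the perturbation. The identity suggests choosing the correction by a first-order
linear ODE in $t$, which is solved by hand. With this choice the second-order term
can be evaluated by completing a square (Proposition~\ref{p:square}). The correction
is in general not the optimal one, but only a sign is needed.

Several ideas are borrowed. From \cite{FM} we take the plan of correcting the bubble
at first order, the splitting of $\xi$, and the use of the Lichnerowicz--Obata
theorem. Our correction is also closely related to two explicit functions in
\cite[Section~3]{FM}, namely the one called $\Psi_1$ and the radial profile computed
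there for the borderline eigenvalue $n-1$. In effect we use that profile for all
modes at once. Correcting a bubble so that the second-order term becomes a negative
sum of squares is an idea used by Brendle \cite{Br} on smooth manifolds, where it
involves an elliptic system. The slicing formula behind Lemma~\ref{l:slice} is that
of Arnowitt, Deser and Misner \cite{ADM}, and its quadratic expansion around warped
products is familiar from cosmological perturbation theory \cite{Ba}. For a spectral
study of the second variation on suspensions, see \cite{Kr}.

\medskip

The paper is organized as follows. Section~\ref{s:prel} contains the formulas we need
on the link, the slicing identity and the two quoted results. In
Section~\ref{s:second} we define the correction and determine the sign of the
second-order term. In Section~\ref{s:exp} we estimate the errors and prove
Theorem~\ref{t:main}.

\section{Preliminary facts}\label{s:prel}

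Throughout, $(Y,h_0)$ is the link at $P$ and $m=n-1$ is its dimension, so that
$\Ric(h_0)=(m-1)h_0$ and $R_{h_0}=m(m-1)$. Unless another metric is indicated,
traces, norms, derivatives and integrals on $Y$ refer to $h_0$. We write
$\Delta=\tr\nabla^2$, and $\|\cdot\|$ for the norm of $L^2(Y)$. For functions $v_1,v_2,v$
and a symmetric two-tensor $S$ we set
\[
q(v_1,v_2)=\int_Y\big(\langle\nabla v_1,\nabla v_2\rangle-m\,v_1v_2\big),\qquad
q(v)=q(v,v),\qquad \Pi_\gamma(S)=(\tr_\gamma S)^2-|S|_\gamma^2 .
\]
Since $(Y,h_0)$ is not the round sphere, the Lichnerowicz--Obata theorem \cite{Ob}
says that the first positive eigenvalue of $-\Delta$ is larger than $m$. Hence
\begin{equation}\label{eq:obata}
q(v)>0\qquad\text{whenever } \int_Yv=0 \text{ and } v\not\equiv0 .
\end{equation}

\subsection{Variations on the link and the splitting of $\xi$}

For a metric $\gamma$ on $Y$, consider the action
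\[
\F(\gamma)=\int_Y\big(R_\gamma-(m-1)(m-2)\big)\,d\mu_\gamma .
\]
Its differential, and the linearization of the scalar curvature at $h_0$, are given by
\begin{align}
\mathsf d\F_\gamma[k]&=-\int_Y\Big\langle\Ric(\gamma)-\tfrac12\big(R_\gamma-(m-1)(m-2)\big)\gamma,\,k\Big\rangle_\gamma d\mu_\gamma,\label{eq:dF}\\
\mathsf dR[k]&=-\Delta\tr k+\dv\dv k-(m-1)\tr k,\label{eq:dR}
\end{align}
see \cite[1.174 and 4.17]{Be}. In particular $h_0$ is a critical point of $\F$, as it
is of $\mathcal R$. We denote the Hessians at $h_0$ by $\F''$ and $\mathcal R''$.
A $tt$-tensor $\eta$ is tangent to a curve of metrics of constant volume, and along
such a curve $\F$ and $\Vol(Y)^{\frac{m-2}{m}}\mathcal R$ differ by a constant.
Stability therefore gives
\begin{equation}\label{eq:stable}
\F''[\eta,\eta]=\Vol(Y)^{\frac{m-2}{m}}\,\mathcal R''[\eta,\eta]\le0 .
\end{equation}

\begin{lemma}\label{l:var}
Let $k=Bh_0+\Lie_Zh_0+\eta$, where $B$ is a function, $Z$ a vector field and $\eta$ a
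$tt$-tensor on $Y$. Then
\[
\mathsf dR[k]=-(m-1)(\Delta B+mB),\qquad
2\F''[k,k]=(m-1)(m-2)\,q(B)+2\F''[\eta,\eta].
\]
\end{lemma}

\begin{proof}
Since $R_{h_0}$ is constant, $\mathsf dR[\Lie_Zh_0]=0$. The first formula then follows
from \eqref{eq:dR}. By diffeomorphism invariance and by \eqref{eq:dF}, every metric
$\gamma$ satisfies
\[
\mathsf d\F_\gamma[\Lie_Z\gamma]=0,\qquad
\mathsf d\F_\gamma[B\gamma]=\frac{m-2}{2}\int_YB\big(R_\gamma-m(m-1)\big)\,d\mu_\gamma .
\]
Differentiating at the critical point $h_0$ gives $\F''[\Lie_Zh_0,\cdot\,]=0$ and
$\F''[Bh_0,\cdot\,]=\frac{m-2}{2}\int_YB\,\mathsf dR[\,\cdot\,]$. Thus
$\F''[Bh_0,\eta]=0$ and $2\F''[Bh_0,Bh_0]=(m-1)(m-2)q(B)$.
\end{proof}

Every smooth symmetric two-tensor on $Y$ can be written as $fh_0+\Lie_Zh_0+\eta$ with
$\eta$ a $tt$-tensor, see \cite[Lemma~4.57]{Be}. We apply this to $\frac12\xi$, solve
$\Delta G=2\dv Z$, and put $X=Z-\frac12\nabla G$, so that $\dv X=0$. Adding a constant
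to $G$, we arrive at
\begin{equation}\label{eq:split}
\tfrac12\xi=fh_0+\nabla^2G+\zeta,\qquad \zeta=\Lie_Xh_0+\eta,\qquad
\tr\zeta=0,\qquad \int_Y(f-G)=0 .
\end{equation}
From now on $f,G,X,\eta,\zeta$ have this meaning, and we set
\[
\Lambda:=\|\zeta\|^2-2\F''[\eta,\eta].
\]

\begin{lemma}\label{l:pos}
The numbers $q(f-G)$ and $\Lambda$ are non-negative, and at least one of them is
positive. Moreover,
\begin{equation}\label{eq:bochner}
\int_Y\Pi_{h_0}\big(Gh_0+\nabla^2G+\zeta\big)=-(m-1)\,q(G)-\|\zeta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:obata} and \eqref{eq:stable} both numbers are non-negative, and if both
vanish then $f=G$ and $\zeta=0$. In that case $\xi=\nabla^2(2f)+2fh_0$, which
\eqref{eq:xi} excludes.

Next, $\mathsf dR[\zeta]=0$ by Lemma~\ref{l:var}. As $\tr\zeta=0$, formula
\eqref{eq:dR} gives $\dv\dv\zeta=0$, so $\zeta$ is $L^2$-orthogonal to $\nabla^2G$, as
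well as to $Gh_0$. The left-hand side of \eqref{eq:bochner} therefore equals
\[
\int_Y\Big(m(m-1)G^2+2(m-1)G\Delta G+(\Delta G)^2-|\nabla^2G|^2\Big)-\|\zeta\|^2 .
\]
We conclude by Bochner's formula
$\int_Y\big((\Delta G)^2-|\nabla^2G|^2\big)=(m-1)\int_Y|\nabla G|^2$.
\end{proof}

\subsection{Total scalar curvature near the suspension}

On the cylinder $\R\times Y$ a dot stands for $\partial_t$. We put
\[
\rho=\frac1{\cosh t},\qquad\tau=\tanh t,\qquad\text{so that}\qquad
\dot\rho=-\tau\rho,\qquad\dot\tau=\rho^2=1-\tau^2 .
\]
It follows that
\begin{equation}\label{eq:rho}
\frac{d}{dt}\big(\tau\rho^{m-1}\big)=\rho^{m-1}\big(\rho^2-(m-1)\tau^2\big)
=m\rho^{m+1}-(m-1)\rho^{m-1}.
\end{equation}
The suspension $\rho^2(dt^2+h_0)$ has volume $V_0=\Vol(Y)\int_\R\rho^n\,dt$. Since
$\F(h_0)=2(m-1)\Vol(Y)$, integration of \eqref{eq:rho} yields
\begin{equation}\label{eq:F0}
\F(h_0)\int_\R\rho^{m-1}\,dt=2mV_0 .
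\end{equation}

For a metric of the form $\ell^2dt^2+\Gamma(t)$, the slices have second fundamental
form $A=\dot\Gamma/(2\ell)$ and mean curvature $H=\tr_\Gamma A$. The Gauss equation and
the first variation of $H$ give the scalar curvature
\begin{equation}\label{eq:gauss}
R=R_\Gamma-H^2-|A|_\Gamma^2-\frac2\ell\big(\dot H+\Delta_\Gamma\ell\big).
\end{equation}

\begin{lemma}\label{l:slice}
Let $\tilde g=\rho^2\big(N^2dt^2+\gamma(t)\big)$ on $[-T,T]\times Y$, with $N$ a
positive function. Set $L=\frac12\dot\gamma-\tau\gamma$ and
$\Theta=\frac12\dot\gamma+\tau(N-1)\gamma$. Then
\[
\int_{[-T,T]\times Y}\big(R_{\tilde g}-m(m-1)\big)\,d\mu_{\tilde g}
=\int_{-T}^T\rho^{m-1}\,\mathcal S\,dt
-2\Big[\rho^{m-1}\int_Y\Big(\frac{\tr_\gamma L}{N}+(m-1)\tau\Big)d\mu_\gamma\Big]_{-T}^T,
\]
where
\begin{equation}\label{eq:S}
\mathcal S(t)=\F(\gamma)+\int_Y(N-1)\big(R_\gamma-m(m-1)\big)\,d\mu_\gamma
+\int_Y\frac{\Pi_\gamma(\Theta)}{N}\,d\mu_\gamma .
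\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_t\,d\mu_\Gamma=\ell H\,d\mu_\Gamma$, formula \eqref{eq:gauss} implies
\[
\int_YR\,\ell\,d\mu_\Gamma=\int_Y\big(R_\Gamma+\Pi_\Gamma(A)\big)\ell\,d\mu_\Gamma
-2\frac{d}{dt}\int_YH\,d\mu_\Gamma .
\]
In our case $\ell=\rho N$, $\Gamma=\rho^2\gamma$ and $A=\rho L/N$. Hence the integral to
be computed is
\[
\int_{-T}^T\rho^{m-1}\int_Y\Big(NR_\gamma+\frac{\Pi_\gamma(L)}{N}-m(m-1)\rho^2N\Big)d\mu_\gamma\,dt
-2\Big[\rho^{m-1}\int_Y\frac{\tr_\gamma L}{N}\,d\mu_\gamma\Big]_{-T}^T .
\]
From $\Theta=L+\tau N\gamma$ we get
\[
\Pi_\gamma(\Theta)=\Pi_\gamma(L)+2(m-1)\tau N\tr_\gamma L+m(m-1)\tau^2N^2 .
\]
As $\rho^2+\tau^2=1$, the integrand in round brackets becomes
\[
N\big(R_\gamma-m(m-1)\big)+\frac{\Pi_\gamma(\Theta)}{N}-2(m-1)\,\tau\tr_\gamma L .
\]
By \eqref{eq:rho} and $\partial_t\,d\mu_\gamma=(\tr_\gamma L+m\tau)\,d\mu_\gamma$, we have
\[
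\partial_t\big(\tau\rho^{m-1}d\mu_\gamma\big)=\rho^{m-1}\big(1+\tau\tr_\gamma L\big)\,d\mu_\gamma .
\]
So we may replace $-2(m-1)\tau\tr_\gamma L$ by $2(m-1)$, at the cost of the remaining
boundary term in the statement. Finally,
\[
N\big(R_\gamma-m(m-1)\big)+2(m-1)=R_\gamma-(m-1)(m-2)+(N-1)\big(R_\gamma-m(m-1)\big).\qedhere
\]
\end{proof}

\subsection{Local Yamabe constants and existence of minimizers}\label{ss:exist}

At regular points $\Y_x=\Y(S^n,[g_{S^n}])=n(n-1)\Vol(S^n)^{2/n}$. At a conical point,
the local constant is the Yamabe constant of the cylinder $(\R\times Y,dt^2+h_0)$, see
\cite[Section~2]{ACM}. When $\Ric(h_0)=(n-2)h_0$, this was computed in
\cite[Corollary~1.3]{Pe}:
\begin{equation}\label{eq:petean}
\Y_P=\Big(\frac{\Vol(Y)}{\Vol(S^{n-1})}\Big)^{\frac2n}\,\Y(S^n,[g_{S^n}])=nm\,V_0^{\frac2n}.
\end{equation}
By Bishop's inequality, this number is at most $\Y(S^n,[g_{S^n}])$.

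The following is the case of \cite[Theorem~1.12]{ACM} that concerns us. The structural
hypotheses of that theorem are verified in \cite[Section~2]{ACM} for a class of spaces
that includes conical manifolds.

\begin{proposition}\label{p:ACM}
Let $(M,\bar g)$ be a compact conical manifold with $R_{\bar g}\in L^p(M)$ for some
$p>n/2$. If \eqref{eq:strict} holds, then $\Y(M,[\bar g])$ is attained by a
non-negative function in $W^{1,2}(M)\cap L^\infty(M)$.
\end{proposition}

\section{The second-order term}\label{s:second}

With the substitution $s=\eps e^t$, near $P$ we have $\bar g=s^2g_\eps$, where
\[
g_\eps=dt^2+h(\eps e^t).
\]
The standard bubble at scale $\eps$ corresponds to the metric $\rho^2g_\eps$. We will
use instead
\begin{equation}\label{eq:test-metric}
\tilde g=\rho^2e^{2\eps\phi}g_\eps=\rho^2\big(N^2dt^2+\gamma\big),\qquad
N=e^{\eps\phi},\qquad\gamma=e^{2\eps\phi}h(\eps e^t),
\end{equation}
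with a correction $\phi(t,y)$ independent of $\eps$.

\subsection{Choice of the correction $\phi$}

By \eqref{eq:split}, to first order in $\eps$ we have $\gamma=h_0+2\eps k$ and
$\Theta=\eps(\dot k+\tau\phi h_0)$, where
\begin{equation}\label{eq:k}
k=Bh_0+e^t\big(\nabla^2G+\zeta\big),\qquad B=\phi+e^tf .
\end{equation}
We would like $\dot k+\tau\phi h_0$ to be $e^t$ times the tensor in
\eqref{eq:bochner}. This amounts to the equation
\begin{equation}\label{eq:ode}
\dot B+\tau\phi=e^tG .
\end{equation}
We take the solution for which $B$ vanishes at $t=0$, namely
\begin{equation}\label{eq:phi}
B=\tau z,\qquad\phi=\tau z-e^tf,\qquad
z=e^tG+w\,(f-G),\qquad w(t)=\frac12\Big(e^t-\frac{t}{\sinh t}\Big).
\end{equation}
To check \eqref{eq:ode}, note that $\frac{d}{dt}(w\sinh t)=e^t\sinh t$, that is,
$\tau\dot w+w=\tau e^t$. Therefore
\[
\dot B+\tau B=\tau\dot z+z=e^t(G+\tau f),
\]
and \eqref{eq:ode} follows by subtracting $\tau e^tf$.

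The function $t/\sinh t$ is smooth on $\R$, and it is bounded together with its
derivative. Consequently
\begin{equation}\label{eq:growth}
z,\ \phi,\ \dot\phi,\ k,\ \dot k=O(\cosh t)\quad\text{in } C^2(Y),\qquad\qquad
w(t)\ge\tfrac14e^t\quad\text{for } t\ge1 .
\end{equation}

\subsection{Completing the square}

We will see in Lemma~\ref{l:num} that the coefficient of $\eps^2$ in \eqref{eq:S} is
\begin{equation}\label{eq:D}
\mathcal D(t)=(m-1)\Big((m-2)\,q(B)+2q(\phi,B)-q(e^tG)\Big)-\Lambda e^{2t}.
\end{equation}
After multiplication by $\rho^{m-1}$, it has a sign up to a total derivative.

\begin{proposition}\label{p:square}
With the choice \eqref{eq:phi}, we have
\[
\rho^{m-1}\mathcal D=-\rho^{m-1}\Big((m-1)\,w^2q(f-G)+\Lambda e^{2t}\Big)
-(m-1)\frac{d}{dt}\Big(\tau\rho^{m-1}q(z)\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ode}, $\tau\phi=e^tG-\rho^2z-\tau\dot z$. Thus
\[
2q(\phi,B)=2q(\tau\phi,z)=2q(e^tG,z)-2\rho^2q(z)-\tau\frac{d}{dt}q(z).
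\]
Moreover $q(B)=\tau^2q(z)$, and $(m-2)\tau^2-2\rho^2=-1-\big(\rho^2-(m-1)\tau^2\big)$.
Hence
\[
(m-2)\,q(B)+2q(\phi,B)-q(e^tG)
=-q\big(z-e^tG\big)-\big(\rho^2-(m-1)\tau^2\big)q(z)-\tau\frac{d}{dt}q(z).
\]
Multiply by $(m-1)\rho^{m-1}$, and use \eqref{eq:rho} and $z-e^tG=w\,(f-G)$.
\end{proof}

\section{Estimate of the Yamabe quotient}\label{s:exp}

Fix $\delta>0$ with $3\delta<s_0$. For small $\eps>0$ let $T=\log(\delta/\eps)$, and let
$\chi(t)\in[0,1]$ be a smooth function equal to one on $[-T,T]$, supported in
$[-T-1,T+1]$, with $|\dot\chi|\le2$. Our test function is
\[
u_\eps=\chi\,\big(\rho\,e^{\eps\phi}\big)^{\frac{n-2}{2}},
\]
with $\phi$ as in \eqref{eq:phi}. We set
\[
E_\eps=\int\big(a|\nabla u_\eps|_{g_\eps}^2+R_{g_\eps}u_\eps^2\big)\,d\mu_{g_\eps},\qquad
V_\eps=\int u_\eps^{\frac{2n}{n-2}}\,d\mu_{g_\eps}.
\]
The function $s^{-\frac{n-2}{2}}u_\eps$, extended by zero, is smooth and compactly
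supported in the regular part of $M$. By conformal covariance,
\begin{equation}\label{eq:test}
\Y(M,[\bar g])\le Q_{\bar g}\big(s^{-\frac{n-2}{2}}u_\eps\big)=E_\eps\,V_\eps^{-\frac{n-2}{n}}.
\end{equation}

Below, constants may depend on $\delta$ and on the family $h$, but not on $\eps$ or
$t$. On $\{|t|\le T+1\}$ the quantity $\beta:=\eps\cosh t=\eps/\rho$ is at most
$3\delta$. By $(H_P)$, \eqref{eq:k} and \eqref{eq:growth}, in this region the data in
\eqref{eq:test-metric} satisfy
\begin{equation}\label{eq:taylor}
N=1+\eps\phi+O(\beta^2),\qquad\gamma=h_0+2\eps k+O(\beta^2),\qquad
\dot\gamma=2\eps\dot k+O(\beta^2)
\end{equation}
in $C^2(Y)$, and the terms linear in $\eps$ are $O(\beta)$. Also, $N$ and $\gamma$ are
bounded in $C^2(Y)$ and uniformly positive, so the Taylor expansions below have
uniform remainders. In the same region $R_{g_\eps}$ is bounded by \eqref{eq:gauss},
and $u_\eps+|\nabla u_\eps|_{g_\eps}=O(\rho^{\frac{n-2}{2}})$.

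Finally, $\rho=O(\eps)$ for $|t|\ge T$. In particular, the region
$\{T\le|t|\le T+1\}$ contributes $O(\eps^{n-2})$ to $E_\eps$ and $O(\eps^n)$ to $V_\eps$.
We begin with the denominator.

\begin{lemma}\label{l:den}
We have $V_\eps=V_0+O(\eps^2)$.
\end{lemma}

\begin{proof}
For $|t|\le T$, \eqref{eq:taylor} gives
\[
u_\eps^{\frac{2n}{n-2}}d\mu_{g_\eps}=\rho^nN\,d\mu_\gamma\,dt
=\rho^n\big(1+\eps(\phi+\tr k)+O(\beta^2)\big)\,d\mu_{h_0}\,dt .
\]
Here $\phi+\tr k=n\tau z-e^tf+e^t\Delta G$, and $\int_Yz=e^t\int_Yf$ because $f-G$ has
zero mean. Therefore
\[
\rho^n\int_Y(\phi+\tr k)=\rho^n(n\tau-1)e^t\int_Yf=-\frac{d}{dt}\big(\rho^ne^t\big)\int_Yf ,
\]
and the term linear in $\eps$ contributes $O(\eps\,\rho(T)^ne^T)=O(\eps^n)$. The
remainder contributes $O(\eps^2\int_\R\rho^{n-2}dt)=O(\eps^2)$. The constant term gives
$V_0+O(\eps^n)$.
\end{proof}

We now turn to the numerator.

\begin{lemma}\label{l:num}
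We have
\[
E_\eps-m(m-1)V_\eps=2mV_0-\eps^2J_\eps+O(\eps^{n-2})+O\Big(\eps^3\int_0^T\rho^{n-5}\,dt\Big),
\]
where
\[
J_\eps=\int_{-T}^T\rho^{n-2}\Big((n-2)\,w^2q(f-G)+\Lambda e^{2t}\Big)\,dt .
\]
\end{lemma}

\begin{proof}
On $[-T,T]\times Y$ the metric \eqref{eq:test-metric} is
$\tilde g=u_\eps^{4/(n-2)}g_\eps$, so that
\[
R_{\tilde g}\,d\mu_{\tilde g}=u_\eps\big(-a\Delta_{g_\eps}u_\eps+R_{g_\eps}u_\eps\big)\,d\mu_{g_\eps}.
\]
We integrate by parts and apply Lemma~\ref{l:slice}. In both steps the boundary terms
are $O(\rho(T)^{n-2})=O(\eps^{n-2})$. Hence
\begin{equation}\label{eq:ES}
E_\eps-m(m-1)V_\eps=\int_{-T}^T\rho^{m-1}\mathcal S\,dt+O(\eps^{n-2}).
\end{equation}

We expand the three terms of \eqref{eq:S} using \eqref{eq:taylor}. For each $t$, the
tensor $k$ has the form considered in Lemma~\ref{l:var}, with
$Z=e^t(\frac12\nabla G+X)$ and with $tt$-part $e^t\eta$. Since $h_0$ is critical for
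$\F$, the $O(\beta^2)$ part of $\gamma$ affects only the remainder, and
\begin{align*}
\F(\gamma)&=\F(h_0)+2\eps^2\F''[k,k]+O(\beta^3)\\
&=\F(h_0)+\eps^2\Big((m-1)(m-2)\,q(B)+2e^{2t}\F''[\eta,\eta]\Big)+O(\beta^3).
\end{align*}
The same lemma gives $R_\gamma-m(m-1)=-2\eps(m-1)(\Delta B+mB)+O(\beta^2)$, whence
\[
\int_Y(N-1)\big(R_\gamma-m(m-1)\big)\,d\mu_\gamma=2\eps^2(m-1)\,q(\phi,B)+O(\beta^3).
\]
By \eqref{eq:ode} we have $\Theta=\eps e^t\big(Gh_0+\nabla^2G+\zeta\big)+O(\beta^2)$, so
\eqref{eq:bochner} yields
\[
\int_Y\frac{\Pi_\gamma(\Theta)}{N}\,d\mu_\gamma
=-\eps^2e^{2t}\Big((m-1)\,q(G)+\|\zeta\|^2\Big)+O(\beta^3).
\]
Adding these, we find $\mathcal S=\F(h_0)+\eps^2\mathcal D+O(\beta^3)$, with $\mathcal D$
as in \eqref{eq:D}.

We insert this into \eqref{eq:ES}. By \eqref{eq:F0}, the constant term gives
$2mV_0+O(\eps^{n-2})$. By Proposition~\ref{p:square}, the second term gives
$-\eps^2J_\eps$ plus a boundary term, which by \eqref{eq:growth} is
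$O(\rho(T)^{n-2}\beta(T)^2)=O(\eps^{n-2})$. For the remainder, note that
$\rho^{m-1}\beta^3=\eps^3\rho^{n-5}$.
\end{proof}

\begin{proposition}\label{p:strict}
Under the assumptions of Theorem~\ref{t:main}, $\Y(M,[\bar g])<\Y_P$.
\end{proposition}

\begin{proof}
By \eqref{eq:petean}, Lemma~\ref{l:den} and Taylor's formula at $V_0$,
\[
\Y_PV_\eps^{\frac{n-2}{n}}=nmV_0+m(n-2)(V_\eps-V_0)+O(\eps^4)=2mV_0+m(m-1)V_\eps+O(\eps^4).
\]
By Lemma~\ref{l:pos} the integrand of $J_\eps$ is non-negative. By the same lemma,
\eqref{eq:growth} and $e^t\ge1/\rho$ for $t \ge 0$, it is at least $c\rho^{n-4}$ for
$t\ge1$, with some $c>0$. Lemma~\ref{l:num} then gives
\[
E_\eps-\Y_PV_\eps^{\frac{n-2}{n}}\le-c\,\eps^2\int_1^T\rho^{n-4}\,dt
+C\eps^{n-2}+C\eps^3\int_0^T\rho^{n-5}\,dt .
\]
For $n\ge5$ the first term has order $\eps^2$, while the other two are
$O(\eps^3T)=o(\eps^2)$. For $n=4$ the first term equals $-c\,\eps^2(T-1)$, while the
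other two are $O(\eps^2)$. Since $T=\log(\delta/\eps)\to\infty$, in both cases the
right-hand side is negative for small $\eps$. The claim follows from \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Near each conical point, \eqref{eq:gauss} applied to $ds^2+s^2h_i(s)$ gives
\[
R_{\bar g}=\frac{R_{h_i(s)}-m(m-1)}{s^2}+O(s^{-1})=O(s^{-1}).
\]
Thus $R_{\bar g}\in L^p(M)$ for all $p<n$. By the choice of $P$ and the bound
$\Y_P\le\Y(S^n,[g_{S^n}])$, we have $\inf_{x\in M}\Y_x=\Y_P$. So
Proposition~\ref{p:strict} gives \eqref{eq:strict}, and Proposition~\ref{p:ACM}
provides a non-negative minimizer $u$. It solves the Yamabe equation on the regular
part of $M$, which is connected, and there it is positive by the strong maximum
principle. Hence $u^{\frac{4}{n-2}}\bar g$ is a Yamabe metric.
\end{proof}

\end{document}
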